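# Unbounded magnetoresistance and polaron formation in a three-dimensional double exchange model

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that double exchange and a harmonic electron-lattice coupling can together produce an arbitrarily large magnetoresistance in three dimensions. The model is a dilute band on the cubic lattice, with hopping to the 26 surrounding sites, classical spins and distortions, and a coupling just below the self-trapping threshold. No mean field decoupling is made. First, we determine the line $T_c(H)$ that separates a ferromagnetic metal from a paramagnetic polaronic insulator in the dilute limit. Across it, the low-frequency weight of the Kubo conductivity falls from the Drude value of a Fermi sea to a vanishing fraction of that value. The magnetoresistance ratio therefore diverges, even when the Zeeman energy is an arbitrarily small fixed fraction of $T_c$. Second, we obtain the jump in the number of distorted sites, and show that the transition line is unchanged for quantum phonons with energy comparable to $T_c$.

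## I. INTRODUCTION

In the manganites R$_{1-x}$A$_x$MnO$_3$, a ferromagnetic metal turns into a paramagnetic insulator on heating, and a modest magnetic field reverses the change. This is the colossal magnetoresistance (CMR). Double exchange explains why magnetism and conduction go together: the hopping amplitude of a carrier is proportional to $\cos(\theta_{ij}/2)$, where $\theta_{ij}$ is the angle between two core spins [1]. Millis *et al.* [2] argued that the insulating state also requires lattice polarons.

Lee and Min [3] evaluated the Kubo formula in a model containing both ingredients. They replaced the spin factor by its mean field average and decoupled the carriers from their phonon clouds. They obtained a resistivity peak at $T_c$, but noted that their magnetoresistance (MR) was too small.

Larger effects have been obtained from dynamical mean field theory [4], from a pairing collapse of the carrier density [5], and from a model that postulates coexisting polaron and band states [6]. Monte Carlo studies also find CMR [7,8]. The closest to the present work is that of Vergés, Martín-Mayor and Brey [7]. On $6^3$ sites at low doping, they found that all carriers become self-trapped when the magnetization is lost, and that the resistance rises by six orders of magnitude. Without spins, the coexistence of a Fermi sea with self-trapped carriers has recently been studied variationally and numerically [9]. Our physical picture is that of Refs. [4,6,7,9].

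These results rest on approximations or on small lattices. Rigorous work covers polaronic states at very strong coupling [10] and ferromagnetism from Hund's rule [11]. We know of no published proof of CMR in a finite-dimensional model of double exchange and phonons.

We consider two questions: (i) is the MR of such a model bounded when all thermal fluctuations of the spins and the lattice are kept, and (ii) how does the lattice change at the transition? We answer both in a dilute limit. The MR is unbounded in fields small compared with $T_c$. The two kinds of carrier are derived from the Hamiltonian, and the transition line and the Drude weight are obtained with their exact constants.

Section II states the theorem and derives the free energy and the conductivity. Section III treats the lattice, and Sec. IV gives conclusions and limitations. Three lemmas are proved in the Appendices.

## II. POLARON TRANSPORT

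### A. Model and result

Let $\Lambda\subset\mathbb Z^3$ be a cube of $N=L^3$ sites with open boundaries. Each site carries a unit spin $\vec S_i$, with normalized spinor $z_i\in\mathbb C^2$, and a distortion $V_i\in\mathbb R$. For infinite Hund coupling,

$$
\mathcal H=\sum_{ij}h_{ij}c_i^\dagger c_j+\sum_i\Big(\frac{V_i^2}{4U}-HS_i^z\Big),\qquad h=K_S-V,\qquad (K_S)_{ij}=K_{ij}\,z_i^\dagger z_j. \tag{1}
$$

Here $U$ is the atomic polaron binding energy and $|z_i^\dagger z_j|=\cos(\theta_{ij}/2)$. We take $K_{ii}=26$, and $K_{ij}=-1$ for the 26 neighbors $j\sim i$ with $|i-j|_\infty=1$. Thus

$$
K(\vec k)=27-\prod_{\alpha=1}^3(1+2\cos k_\alpha)=9k^2+O(k^4),\qquad 0\le K\le36. \tag{2}
$$

We write $K_\Lambda$ for the restriction of $K$ to $\Lambda$. The chemical potential $\mu$ is fixed by the carrier density $x$. Brackets denote the full Gibbs average, $\beta=1/T$, and $b=H/T\ge0$.

Let $E_a$ be the levels of $h$, $f$ the Fermi function, and $v=i[h,X]$ the velocity along the first axis. The Kubo conductivity averaged over frequencies $|\omega|\le\eta$ is

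$$
\sigma_\eta=\frac{\pi}{2\eta N}\langle\Sigma_\eta[f]\rangle,\qquad
\Sigma_\eta[f]=\sum_{0<|E_a-E_{a'}|\le\eta}|v_{aa'}|^2\,\frac{f(E_a)-f(E_{a'})}{E_{a'}-E_a}. \tag{3}
$$

We use $y_\pm=\max(\pm y,0)$, and $\nu(e;h)$ for the number of levels of $h$ not exceeding $e$. For a density matrix $0\le\gamma\le1$, put $\rho_i=\gamma_{ii}$. The self-trapping threshold is

$$
U_c=\inf_\gamma\ \mathrm{Tr}K\gamma/\|\rho\|^2, \tag{4}
$$

where $\gamma\neq0$ is finitely supported and $\|\cdot\|$ is the $\ell^2$ norm. For $U<U_c$, the least energy per self-trapped carrier is

$$
\delta=\inf_{\Lambda,V}\frac{\mathcal E(V)}{\nu_d(V)},\qquad
\mathcal E(V)=\frac{\|V\|^2}{4U}-\mathrm{Tr}(K_\Lambda-V)_-,\qquad \nu_d(V)=\nu(-10;K_\Lambda-V), \tag{5}
$$

the infimum being over $\nu_d\ge1$. We show below that $\delta/(U_c-U)$ has a finite positive limit as $U\uparrow U_c$.

A polarized Fermi sea filled to the energy $\delta$ has density and pressure

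$$
n=\int\!\frac{d^3k}{(2\pi)^3}1(K\le\delta)\simeq\frac{\delta^{3/2}}{162\pi^2},\qquad
p=\int\!\frac{d^3k}{(2\pi)^3}(\delta-K)_+\simeq\frac{\delta^{5/2}}{405\pi^2}. \tag{6}
$$

With $\ln\bar K=\int d^3k\,(2\pi)^{-3}\ln K(\vec k)$, define

$$
\Theta=\frac pT-\ln\frac{n\bar K}{T}+\ln\frac{2b}{1-e^{-2b}}. \tag{7}
$$

Let $\ell=\lceil\ln(1/\delta)\rceil$. We take $L\to\infty$ first, through multiples of $\ell$, and then $U\uparrow U_c$. In the second limit $b$ stays bounded, $x/n$ stays in a compact subset of $(1,\infty)$, and $T\ell/p$ stays in a compact subset of $(0,\infty)$. The estimates hold for both the upper and the lower limit in $L$.

**Theorem.** *In this limit $\mu=\delta+o(T/n)$. The free energy per site, measured from that of free spins and oscillators, is*

$$
\mathcal F=\delta x-T\,\Theta_++o(T). \tag{8}
$$

*Fix any $c>0$ and let $c\delta\le\eta\le4$.*

*(a) If $\Theta\ge c$, then $\sigma_\eta=(1+o(1))\,9\pi n/\eta$. The magnetization per site tends to $1$ if $b\ge c$.*

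*(b) If $\Theta\le-c$, then $\sigma_\eta=o(n/\eta)$. The magnetization per site is $\coth b-1/b+o(1)$.*

In case (a), the whole Drude weight of $n$ carriers of inverse mass 18 lies within an arbitrarily small fraction of the Fermi energy. In case (b) this weight is absent up to frequencies of the order of the hopping. The transition line is $\Theta=0$, so $T_c\simeq p/\ln(1/\delta)$.

Now fix any $b>0$. Choose $T$ so that the zero-field value of $\Theta$ is $-\frac12\ln[2b/(1-e^{-2b})]$. Then $T/T_c\to1$, and the field $H=bT$ reverses the sign of $\Theta$. At fixed $x$ and $T$, therefore,

$$
\frac{\sigma_\eta(H=bT)}{\sigma_\eta(H=0)}\longrightarrow\infty . \tag{9}
$$

### B. Three lemmas

Below, $C$ denotes constants independent of $\delta$, $L$ and the configuration. We put $s=\delta^{1/20}$, so that $sp=o(T)$. We omit terms that vanish per site as $L\to\infty$. We also omit the tails of $f$ beyond $|E-\mu|=s\delta/2$, which contribute $O(Ne^{-1/\delta})$.

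We identify a wave function $\psi_i$ with the spinor function $\psi_iz_i$. Then $K_S=PKP$, where $P$ projects onto such functions in $\ell^2(\mathbb Z^3;\mathbb C^2)$. For any $\gamma$ with $0\le\gamma\le P$ we have $-\mathrm{Tr}(K_\Lambda-V)\gamma\le\mathrm{Tr}(K_\Lambda-V)_-P$. The last trace equals the spinless one, so

$$\mathrm{Tr}(K_S-V)_-\le\mathrm{Tr}(K_\Lambda-V)_- .$$

Let $D(V)$ be $\mathcal E(V)$ evaluated at $U=U_c$. By (4), $0\le D\le\mathcal E$. The first lemma says that distortions of small $D$ consist of deep wells and weak tails.

**Lemma 1.** *We have $24.8\le U_c\le26$. For every $V$ there are a set $A\subset\Lambda$ and a decomposition $V=V_A+W+r$ such that:*

- *$V_A$ is supported in $A$, where $47\le V_A\le52$;*
- *$W$ vanishes on $A$, $0\le W\le3$, and $\sum_iW_i\le52|A|$;*
- *$(\psi,W\psi)\le0.6\,(\psi,K\psi)$ for all $\psi\in\ell^2(\mathbb Z^3)$ vanishing on $A$;*
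- *$\|r\|^2\le CD(V)$.*

Divide $\Lambda$ into blocks $B$ of side $\ell$. In each block, let $w_i\in\mathbb C$ be the stereographic coordinate of $\vec S_i$ with one corner spin as the pole, so that $z_i\propto(1,w_i)$. Call the block aligned if all $|w_i|\le w_0=2\ell^4\sqrt\delta$. Let $\Omega$ be the union of the aligned blocks, and put

$$Y=p|\Omega|-\mathrm{Tr}(\delta-K_S)_+.$$

Let $\mathsf E$ denote the average over free oscillators and free spins in the field $H$.

**Lemma 2.** *For bounded $\lambda$ and $\frac12\le\tau\le1$,*

$$
N^{-1}\ln\mathsf E\,e^{(\beta p+\lambda)|\Omega|-\tau\beta Y}\le(\Theta+\lambda-\ln\tau)_++o(1). \tag{10}
$$

*Moreover, uniformly in the spins,*

$$
\nu(3\delta;K_S)\le Cn|\Omega|+o(n)N. \tag{11}
$$

Finally, put $F_{\mu'}=-T\,\mathrm{Tr}\ln(1+e^{-\beta(h-\mu')})$. The pressure $\Pi(\mu')=(T/N)\ln\mathsf E\,e^{-\beta F_{\mu'}}$ is nonnegative and convex. It satisfies $\Pi'(\mu)=x$ and $\mathcal F=\mu x-\Pi(\mu)$.

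**Lemma 3.** *The pressure obeys*

$$
\Pi(\mu')\ge T\Theta+n(\mu'-\delta)-o(T)\quad\text{for all }\mu', \tag{12}
$$

$$
\Pi(\mu')\ge(n/s)(\mu'-\delta-Cs\delta)\quad\text{for }\delta\le\mu'\le2\delta. \tag{13}
$$

### C. Counting levels

By Lemma 1 and the min-max principle, $K_S-V_A-W$ has $|A|$ levels at or below $-11$ and no other negative level. The Hoffman–Wielandt inequality bounds the sum of the squared level shifts caused by $r$ by $\|r\|^2$. Hence

$$
\nu(e;K_S-V)=|A|+O(D),\qquad -10.5\le e\le-0.5. \tag{14}
$$

In particular, $\nu_d=|A|+O(D)$.

Put $u=1/(4U)-1/(4U_c)$, so that $\mathcal E=D+u\|V\|^2$. Since $10\nu_d\le\|V\|^2/(4U_c)$, we have $\delta\ge40U_cu$. Conversely, taking $V=2U_c\rho$ for a near minimizer of (4) makes $D/\|V\|^2$ arbitrarily small. Lemma 1 and (14) give $\|V\|^2\le C(\nu_d+D)$, and so $\delta\le Cu$.

The function $\delta(u)$ is concave, being an infimum of affine functions. Thus $\delta(u)/u$ has a finite positive limit. From $\mathcal E\ge\delta\nu_d$ and $\mathcal E\ge\frac12D+\frac12\delta(2u)\nu_d$ we obtain

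$$
\delta|A|\le(1+C\delta)\mathcal E,\qquad \mathcal E-\delta|A|\ge\tfrac13D-o(1)\mathcal E. \tag{15}
$$

To separate out the thermal vibrations, set $\tilde V_i=\mathrm{sgn}(V_i)(|V_i|-s\delta)_+$. In the rest of the main text, $A,W,r,D,\mathcal E$ refer to $\tilde V$, while $h$ still contains $V$. Since $(s\delta)^2/T\to\infty$, dominated convergence at each site gives

$$\mathsf E\,e^{\beta\|\tilde V\|^2/4U}=e^{o(1)N}.$$

We need two more estimates. If $\psi=\psi_1+\psi_2$ vanishes on $A$, so does $\psi_2+1_A\psi_1$. Lemma 1 and the triangle inequality then give

$$
(\psi,W\psi)\le0.7\,(\psi_2,K\psi_2)+C(\psi_1,(W+1_A)\psi_1). \tag{16}
$$

Next, expansion in the hopping shows $|(e^{-tK_S})_{ij}|\le(e^{-tK})_{ij}$. For $0<e\le1$ it follows that

$$
[(K_S+e)^{-2}]_{ii}\le Ce^{-1/2},\qquad [1(K_S\le e)]_{ii}\le Ce^{3/2}. \tag{17}
$$

The squared Hilbert–Schmidt norm of $(K_S+e)^{-1/2}|r|(K_S+e)^{-1/2}$ is therefore at most $Ce^{-1/2}D$. Consequently

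$$
|r|\le\kappa(K_S+e)\quad\text{on a subspace of codimension at most }C\kappa^{-2}e^{-1/2}D. \tag{18}
$$

Let $Q_0=1(K_S\le20\delta)$. The operator $Q_0(W+1_A)Q_0$ has trace at most $C\delta^{3/2}|A|$, so at most $Cs|A|$ of its eigenvalues exceed $s\delta$. Restrict to functions that are orthogonal to those eigenvectors, vanish on $A$, and lie in the subspace (18) with $\kappa=s$, $e=\delta$. On them, (16) gives

$$h\ge K_SQ_0+0.3K_S(1-Q_0)-sK_S-Cs\delta.$$

Counting the codimension with (15), we find

$$
\nu(e;h)\le|A|+\nu(e+Cs\delta;K_S)+Cs\,\mathcal E/\delta,\qquad e\le2\delta. \tag{19}
$$

### D. Free energy

Let $0\le\mu'\le\delta$. Write

$$\mathrm{Tr}(\mu'+s\delta-h)_+=\mathrm{Tr}(h+s\delta)_-+\int_{-s\delta}^{\mu'+s\delta}\nu(e;h)\,de.$$

Since $h+s\delta\ge K_S-\tilde V$, Eq. (19) yields

$$
-F_{\mu'}\le\mathrm{Tr}(\mu'+s\delta-h)_+\le\frac{\|\tilde V\|^2}{4U}-\mathcal E+\int_0^{\mu'}\!\nu(e;h)\,de+Cs(\mathcal E+pN). \tag{20}
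$$

At $\mu'=\delta/2$ the right side is at most $\|\tilde V\|^2/4U-\mathcal E/3+CpN$. Thus $\Pi(\delta/2)\le Cp$. By convexity, $\Pi(\mu')\le Cp$ for all $\mu'\le\min(\mu,2\delta)$. Comparison with (13) gives $\mu\le(1+Cs)\delta$. Equation (12) and $\Pi\ge0$ now imply

$$
\mathcal F\le\delta x-T\Theta_+-(\delta-\mu)_+(x-n)+o(T). \tag{21}
$$

For the opposite bound, let $\mathcal S$ be the relative entropy of the Gibbs distribution of spins and distortions with respect to $\mathsf E$. Concavity of $F_{\mu'}$ in $\mu'$ and the Gibbs variational principle give

$$
N\mathcal F\ge\langle F_{\mu'}\rangle+\mu'xN+T\mathcal S,\qquad \mathcal S\ge\langle\Phi\rangle-\ln\mathsf E\,e^{\Phi}, \tag{22}
$$

for any function $\Phi$. The choice $\mu'=\delta/2$, $\Phi=\beta\|\tilde V\|^2/4U$ shows that $\langle\mathcal E\rangle\le CpN$.

Define

$$R=\delta|A|+\mathrm{Tr}(\delta-K_S)_+-\int_0^\delta\nu(e;h)\,de.$$

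By (15) and (19), both $\langle\mathcal E-\delta|A|\rangle$ and $\langle R\rangle$ are at least $-o(T)N$. In (22), now take $\mu'=\delta$ and

$$\Phi=\beta\|\tilde V\|^2/4U+(\beta p+\lambda)|\Omega|-\tau\beta Y.$$

With (10) and (20), this gives

$$
\mathcal F\ge\delta x-T(\Theta+\lambda-\ln\tau)_++\frac1N\big\langle\mathcal E-\delta|A|+R+(1-\tau)Y+T\lambda|\Omega|\big\rangle-o(T). \tag{23}
$$

Comparing (21) and (23) at $\lambda=0$, $\tau=1$ proves (8) and $\mu=\delta+o(T/n)$. The magnetization follows from (8), because the total free energy is concave in $H$.

The same comparison, with (15) and with the further choice $\tau=\frac12$, gives

$$
\langle R\rangle=o(T)N,\qquad\langle D\rangle=o(p)N,\qquad\langle Y\rangle\le CTN. \tag{24}
$$

Finally, take $\tau=1$. The choice $\lambda=-c$ gives $\langle|\Omega|\rangle/N\to1$ in case (a). The choice $\lambda=c$ gives $\langle|\Omega|\rangle/N\to0$ in case (b).

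### E. Conductivity

Let $\chi(E)$ equal 1 below $-6$, vanish above $-5$, and be linear in between. Split $f=f\chi+g$, and write $g$ also for the operator $g(h)$.

For $\eta\le4$, only pairs of levels in $(-10,-1)$ contribute to $\Sigma_\eta[f\chi]$, apart from tails. By (14) there are at most $CD$ such levels. Since $v$ is bounded, $\langle\Sigma_\eta[f\chi]\rangle=o(n)N$.

Let $K'$ and $K''$ be the derivatives of $K(\vec k)$ with respect to $k_1$. The $f$-sum rule reads $\Sigma_\infty[g]=\mathrm{Tr}\,g[X,[h,X]]=\mathrm{Tr}K''g$. Using $|g_a-g_{a'}|\le g_a(1-g_{a'})+g_{a'}(1-g_a)$, we get

$$
\big|\Sigma_\eta[g]-\mathrm{Tr}K''g\big|\le\frac2\eta\,\big\|(P-g)^{1/2}K'g^{1/2}\big\|_{\rm HS}^2. \tag{25}
$$

*The insulator.* Equations (14) and (19) give

$$\mathrm{Tr}\,g\le\nu(3\delta;K_S)+CD+Cs\,\mathcal E/\delta.$$

In case (b) the average of this is $o(n)N$, by (11). Equation (25) then gives $\langle\Sigma_4[f]\rangle=o(n)N$. Since $\Sigma_\eta[f]$ increases with $\eta$, part (b) follows.

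*The metal.* We show that $g$ is close to a Fermi sea. Split a normalized eigenfunction of energy $E$ into its parts $\psi_A$ on $A$ and $\psi_c$ off $A$. The eigenvalue equation implies

$$
(\psi_c,(h-E)\psi_c)=(\psi_A,(h-E)\psi_A). \tag{26}
$$

For $E\ge-6$, Lemma 1 turns this into

$$(\psi_c,(K-W)\psi_c)+5\|\psi_A\|^2\le E_++(\psi,|r|\psi)+s\delta.$$

Sum with the weights $g(E)$, and put $g_c=1_{A^c}\,g\,1_{A^c}$:

$$
\mathrm{Tr}(K-W)g_c+5\,\mathrm{Tr}1_Ag\le\mathrm{Tr}\,h_+g+\mathrm{Tr}|r|g+s\delta\,\mathrm{Tr}\,g. \tag{27}
$$

The left side is at least $C^{-1}\mathrm{Tr}Kg$. Applying (4) to each spin component gives $\mathrm{Tr}|r|g\le C(D\,\mathrm{Tr}Kg)^{1/2}$. Also $\langle\mathrm{Tr}\,h_+g\rangle\le2\delta xN$. Therefore $\langle\mathrm{Tr}Kg\rangle\le CpN$, and (24) gives $\langle\mathrm{Tr}|r|g\rangle=o(p)N$.

Since $\mu=\delta+o(\delta)$, Eqs. (14) and (24) imply, in case (a),

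$$
\langle\mathrm{Tr}(\delta-h_+)g\rangle=\Big\langle\int_0^\delta\!\nu(e;h)de-\delta|A|\Big\rangle+o(p)N=\langle p|\Omega|-Y-R\rangle+o(p)N\ge(1-o(1))pN.
$$

Subtract $\delta\,\mathrm{Tr}\,g$ from (27). Apply (16) to $g_c$, with $\psi_1$ the component having $K\le20\delta$. The last term of (16) contributes at most $C\delta^{3/2}|A|$, whose average is $o(p)N$. Now use

$$K-\delta-0.7K\,1(K>20\delta)\ge\tfrac14(K-\delta)_+-(\delta-K)_+$$

and $\mathrm{Tr}(\delta-K)_+P=pN$. The result is

$$
\big\langle\mathrm{Tr}(K-\delta)_+g_c+\mathrm{Tr}(\delta-K)_+(P-g_c)+\mathrm{Tr}1_Ag\big\rangle=o(p)N. \tag{28}
$$

All three terms are nonnegative. We may replace $g_c$ by $g$ here, because

$$\mathrm{Tr}(K-\delta)_+g\le2\,\mathrm{Tr}(K-\delta)_+g_c+72\,\mathrm{Tr}1_Ag,\qquad \|g-g_c\|_1\le2(\mathrm{Tr}\,g\;\mathrm{Tr}1_Ag)^{1/2}.$$

Let $Q=1(K\le\delta)$. Take $0\le\gamma,\gamma'\le P$ and $0<\kappa\le1$. Treating the shell $|K-\delta|\le\kappa\delta$ separately gives

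$$
\mathrm{Tr}(1-Q)\gamma+\mathrm{Tr}\,Q\gamma'\le\frac{\mathrm{Tr}(K-\delta)_+\gamma+\mathrm{Tr}(\delta-K)_+\gamma'}{\kappa\delta}+C\kappa nN. \tag{29}
$$

Hence $\mathrm{Tr}(1-Q)g$ and $\mathrm{Tr}\,Q(P-g)$ both have average $o(n)N$. In particular $\langle\mathrm{Tr}\,g\rangle=(1+o(1))nN$. Since $|K''-18|\le CK$, we obtain $\langle\mathrm{Tr}K''g\rangle=(18+o(1))nN$.

Finally, write $K'=QK'+K'(1-Q)$ and use $K'^2\le CK$. The squared norm in (25) is at most

$$C\delta\,\mathrm{Tr}\,Q(P-g)+C\,\mathrm{Tr}K(1-Q)g,$$

whose average is $o(p)N$. For $\eta\ge c\delta$ we conclude that $\langle\Sigma_\eta[f]\rangle=(18+o(1))nN$. This proves (a) and completes the proof of the theorem. ∎

## III. LATTICE DISTORTION AND QUANTUM PHONONS

The proof also determines the state of the lattice. By Lemma 1, at most $CD$ sites have $V_i$ outside $[-1,4]\cup[46,53]$, and the number in the second interval is $|A|+O(D)$. The distribution of distortions thus has two separated components.

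Let $x_P$ be the mean fraction of sites in the distorted component. Since $xN=\langle|A|+\mathrm{Tr}\,g\rangle+o(n)N$, Sec. II E gives

$$
x_P=\begin{cases}x-n+o(n),&\Theta\ge c,\\ x+o(n),&\Theta\le-c.\end{cases} \tag{30}
$$

Polarons survive in the metal, where they pin the chemical potential at $\delta$. At the transition the whole Fermi sea is converted into polarons. The field in (9) releases these carriers and removes their distortions.

Now give the oscillators a frequency $\omega_0$ by adding $-U\omega_0^2\sum_i\partial^2/\partial V_i^2$ to (1). Keep $\omega_0/T$ fixed; Ref. [3] used $\omega_0=5T_c$.

**Proposition.** *Equation (8), and hence the transition line and the magnetization, remain valid for these quantum phonons.*

*Proof.* Lemma 3 uses trial density matrices $\Gamma$. Combine the quasi-free state of $\Gamma$ with thermal oscillator states displaced by $2U\Gamma_{ii}$. The Gibbs variational principle gives the same bounds (12) and (13).

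For an upper bound on the pressure, take $\mu_1=(1-C_1s)\delta$ with $C_1$ a large constant. By (15) and (19), the terms proportional to $\mathcal E$ in (20) then have a nonpositive sum. Let $\hat N$ be the carrier number. For each spin configuration, omitting the Zeeman term, we get the operator inequality

$$
\mathcal H-\mu_1\hat N\ge s\delta\hat N+\sum_i\Big[-U\omega_0^2\frac{\partial^2}{\partial V_i^2}+\frac{V_i^2-\tilde V_i^2}{4U}\Big]-p|\Omega|+Y-CspN.
$$

In the variable $y=V_i/\sqrt{UT}$, $\beta$ times the bracket is

$$-(\beta\omega_0)^2\partial_y^2+\tfrac14\big[y^2-(|y|-y_0)_+^2\big],\qquad y_0=s\delta/\sqrt{UT}\to\infty.$$

By monotone convergence, its partition function tends to the harmonic one. Equation (10) now gives $\Pi(\mu_1)\le T\Theta_++o(T)$.

This implies $\Pi(\delta/2)\le Cp$, so (21) follows as before. The matching lower bound is $\mathcal F\ge\mu_1x-\Pi(\mu_1)$. ∎

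## IV. CONCLUSIONS

We have shown that the MR of a three-dimensional model with double exchange and harmonic phonons has no upper bound. Quenched disorder, superexchange and an assumed localized level are all unnecessary. The small MR of Ref. [3] is therefore not a limitation of these two ingredients. Near the self-trapping threshold, the energy gained by releasing polarons into a polarized band competes with the entropy of the core spins. Equation (7) expresses this balance accurately enough to resolve fields much smaller than $T_c$.

The result has the following limits.

- It concerns low density and a coupling tuned near threshold, so it is not a quantitative theory for $x\approx0.3$.
- The conductivity is that of classical distortions, averaged over a small frequency window. We do not control the strict dc limit or the phonon frequency shifts.
- The transition is shown to become sharp as $\delta\to0$. We prove neither a singularity at fixed $\delta$ nor a rate in (9).
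- The numerical inequalities behind Lemma 1 use the 26 neighbors. The rest of the argument would apply to six neighbors if the analogue of that lemma were proved.

## APPENDIX A: PROOF OF LEMMA 1

Deep, gapped wells are known at very strong coupling [10]. Here we need a stability estimate at the threshold itself. The use of a penalized minimizer follows the selection principle of Ref. [12].

**1. Kinetic energy at low density.** We claim that

$$
\mathrm{Tr}K\gamma\ge70\|\rho\|^2\qquad\text{if all }\rho_i\le0.045. \tag{A1}
$$

We use Rumin's method [13]. Let $n(e)$ be the integrated density of states of $K$. Writing $K=\int_0^\infty1(K>e)\,de$ and using the triangle inequality gives

$$\mathrm{Tr}K\gamma\ge\sum_i\int_0^\infty\big(\sqrt{\rho_i}-\sqrt{n(e)}\big)_+^2\,de.$$

Where $K\le13$, all factors in (2) are positive and satisfy $1+2\cos k_\alpha\le3e^{-k_\alpha^2/3}$. There $k^2\le-3\ln(1-K/27)\le K/6.5$. Hence $n(e)\le(e/6.5)^{3/2}/6\pi^2$ for $e\le13$. Integrating up to $e_i=6.5(6\pi^2\rho_i)^{2/3}<13$ gives $\frac9{35}\rho_ie_i\ge70\rho_i^2$.

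**2. Minimizers have two kinds of site.** Let $U'\ge24.7$ and let $\phi$ be any potential. The concave functional $\mathrm{Tr}(K_\Lambda-\phi)\gamma-U'\|\rho\|^2$ has a minimizer $\gamma$ that is a projection. Put $h'=K_\Lambda-\phi-2U'\rho$. Minimality means that every other density matrix $\hat\gamma$ satisfies

$$
\mathrm{Tr}\,h'(\hat\gamma-\gamma)\ge U'\|\hat\rho-\rho\|^2. \tag{A2}
$$

In particular $1(h'<0)\le\gamma\le1(h'\le0)$, so $\gamma$ commutes with $h'$.

Suppose $\rho_i=\cos^2\alpha\in(0,1)$. Let $e_1$ and $e_2$ be the normalized vectors $\gamma|i\rangle$ and $(1-\gamma)|i\rangle$, and put $d=(e_2,h'e_2)-(e_1,h'e_1)$. Rotate the occupied orbital $e_1$ towards $e_2$ by an angle $\theta$. Then (A2) gives

$$d\sin^2\theta\ge U'\sin^2\theta\,\sin^2(2\alpha-\theta)$$

for all $\theta$, so $d\ge U'$.

The variance of $h'$ in the state $|i\rangle$ is at most 26 and at least $\rho_i(1-\rho_i)d^2$. Since $26/24.7^2<0.045\times0.955$,

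$$
\rho_i\le0.045\quad\text{or}\quad\rho_i\ge0.955. \tag{A3}
$$

**3. The threshold.** A single occupied site gives $U_c\le26$. Now take $\phi=0$ and $U'=24.8$, and suppose $\rho_i\ge0.955$. Removing $e_1$ in (A2) gives $(e_1,h'e_1)\le-U'\rho_i^2$. On the other hand, $\sum_{j\ne i}|\gamma_{ij}|^2=\rho_i(1-\rho_i)$ implies

$$(e_1,h'e_1)\ge26-2U'\rho_i-\sqrt{26(1-\rho_i)/\rho_i}.$$

Together these give $1.2\le\sqrt{26(1-\rho_i)/\rho_i}<1.11$, a contradiction. So (A1) applies, the minimum is zero, and $U_c\ge24.8$.

**4. The wells.** Put $J(\gamma)=\mathrm{Tr}K\gamma-U_c\|\rho\|^2\ge0$. Given $V$, let $\gamma^0=1(K_\Lambda-V<0)$. Then

$$D=\|V-2U_c\rho^0\|^2/4U_c+J(\gamma^0).$$

Let $\gamma$ be a projection minimizing $J(\gamma)+0.1\|\rho-\rho^0\|^2$. This minimum is at most $D$. Step 2 applies with $U'=U_c-0.1$ and

$$h'=K_\Lambda-V',\qquad V'=2U'\rho+0.2\rho^0=2U_c\rho+0.2(\rho^0-\rho).$$

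Let $A=\{i:\rho_i\ge0.955\}$ and $V_A=1_AV'$. On $A$ we have $36+\Delta\le V'\le52$, where $\Delta=1.91U'-36>11$. Off $A$ we have $V'\le v_0=0.09U'+0.2<2.6$.

Thus $h'$ has exactly $|A|$ levels at or below $-\Delta$, and all others are at least $-v_0$. Split $\gamma=\gamma^d+\gamma^s$ into these deep and shallow parts, and set $W=2U_c\rho^d1_{A^c}$. Clearly $0\le W\le3$ and $\sum_iW_i\le52|A|$.

**5. The tails.** For $i\in\Lambda\setminus A$,

$$(26-V_i'-h')\gamma^d|i\rangle=\sum_{j\sim i}\gamma^d|j\rangle.$$

Let $k_i$ be the number of neighbors of $i$ in $A$. Let $K_c$ be the restriction of $K$ to $\mathbb Z^3\setminus A$, and put $m=\Delta-v_0=1.82U'-36.2$. Taking norms shows that $y=\sqrt{\rho^d}$ obeys $(K_c+m)y\le\sqrt k$ off $A$.

The resolvent $G=(K_c+m)^{-1}$ has a nonnegative kernel and satisfies $G(k+m)=1$. Hence $G1_{k>0}\le1/(m+1)$. With $\varphi=Gk$, the Cauchy–Schwarz inequality gives $y^2\le\varphi/(m+1)$.

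Moreover $1-\varphi=mG1>0$ and $K_c(1-\varphi)=m\varphi$. The ground state representation gives $K_c\ge m\varphi/(1-\varphi)\ge m\varphi$. Therefore

$$W\le\frac{2U_c}{m(m+1)}K_c\le0.6K_c.$$

The ratio decreases with $U_c$, and is below $0.59$ at $U_c=24.8$.

**6. The remainder.** An eigenfunction in $\gamma^s$ has $E\ge-v_0$. Identity (26), applied to $h'$, gives

$$E=(\psi_c,h'\psi_c)+(\psi_A,(2E-h')\psi_A)\ge(\psi_c,h'\psi_c).$$

Sum over these eigenfunctions, and use step 5 and (A1):

$$\mathrm{Tr}\,h'\gamma^s\ge\sum_{i\notin A}\big[(28-2U_c)(\rho_i^s)^2-0.2(\rho_i^0-\rho_i)\rho_i^s\big].$$

Since $U_c\le26$, it follows that

$$
D\ge J(\gamma)-J(\gamma^d)=\mathrm{Tr}\,h'\gamma^s+0.2(\rho^0-\rho,\rho^s)+U_c\|\rho^s\|^2\ge2\|\rho^s\|^2-0.2\|\rho^0-\rho\|\,\|\rho^s\|.
$$

Hence $\|\rho^s\|^2\le CD$. The remainder $r=V-V_A-W$ is bounded pointwise by a multiple of $|V-2U_c\rho^0|+|\rho^0-\rho|+\rho^s$. So $\|r\|^2\le CD$. ∎

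## APPENDIX B: PROOF OF LEMMA 2

We start from the argument of Li and Yau [14], used on the lattice in Ref. [15], and keep its remainder.

**1. Carriers avoid unaligned blocks.** For a spinor function $\Psi$, let $K_B(\Psi)$ be the sum of $|\Psi_i-\Psi_j|^2$ over the bonds in $B$. Then $|\Psi_i-\Psi_j|^2\le\ell K_B(\Psi)$ for all $i,j\in B$.

Suppose $\Psi=P\Psi$ and $K_B(\Psi)<\delta\ell^4\|1_B\Psi\|^2$. Then $\Psi$ varies over $B$ by less than $\ell^4\sqrt\delta\,\max_B|\Psi|$, so $B$ is aligned.

Let $\gamma=1(K_S\le e)$ with $e\le3\delta$, and put $\gamma_\Omega=1_\Omega\gamma1_\Omega$. By (17), $\mathrm{Tr}\,\gamma\le CnN$. The preceding observation then gives

$$
\mathrm{Tr}1_{\Omega^c}\gamma\le CnN/\ell^4,\qquad\|\gamma-\gamma_\Omega\|_1\le CnN/\ell^2. \tag{B1}
$$

For $e=3\delta$ we obtain $\delta\,\mathrm{Tr}\,\gamma\le\mathrm{Tr}(4\delta-K)_+\gamma\le Cp|\Omega|+CpN/\ell^2$, which is (11).

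From now on take $e=\delta$. Since $p/\ell^2=o(T)$, we have $Y=Y'+o(T)N$, where

$$Y'=\mathrm{Tr}(K-\delta)_+\gamma+\mathrm{Tr}(\delta-K)_+(P1_\Omega-\gamma_\Omega)\ge0.$$

**2. The cost of spin fluctuations.** Define a seminorm by $|w|_B^2=\min K_B(w-a)$, the minimum being over complex affine functions $a$. Put $\zeta=\ell^{1/10}$. We claim that, uniformly in the spins,

$$
Y\ge\sum_{B\subset\Omega}\min\big(n|w|_B^2,\;T\zeta\ell^3\big)-o(T)N. \tag{B2}
$$

This is immediate if $Y'\ge T\zeta N$. Otherwise $Y'\le\epsilon pN$ with $\epsilon=C\ell^{-9/10}$, and (29) gives

$$\mathrm{Tr}(1-Q)\gamma+\mathrm{Tr}\,Q(P1_\Omega-\gamma_\Omega)\le C\sqrt\epsilon\,nN.$$

The bound on the second term implies $\sum_{i\in\Omega}\rho_i\ge n|\Omega|-C\sqrt\epsilon\,nN$. The bound on the first, with $\sqrt{\rho_i}\le\sqrt n+\|\gamma(1-Q)|i,z_i\rangle\|$, implies $\sum_i(\rho_i-n)_+\le C\epsilon^{1/4}nN$. Together they give

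$$
\sum_{i\in\Omega}(n-\rho_i)_+\le C\epsilon^{1/4}nN. \tag{B3}
$$

Split each normalized eigenfunction $\Psi$ in $\gamma$ into $\Psi^<$, with $K\le\ell\delta$, and the rest $\Psi^>$. The second differences of $\Psi^<$ have norm at most $C\ell\delta$. The discrete Taylor formula therefore gives $\sum_B|\Psi^<|_B^2\le\ell^C\delta^2$.

In an aligned block, in the frame of its corner spin, $\Psi_\downarrow=w\Psi_\uparrow$. The function $\Psi_\uparrow$ differs by at most $C(\ell K_B(\Psi))^{1/2}$ from a constant of modulus $\ell^{-3/2}\|1_B\Psi\|$. Since $|w_i|\le w_0$,

$$\ell^{-3/2}\|1_B\Psi\|\,|w|_B\le K_B(\Psi^>)^{1/2}+|\Psi^<|_B+\ell^C(\delta K_B(\Psi))^{1/2}.$$

Square this and sum over blocks and eigenfunctions. With $\bar\rho_B$ the mean density in $B$, we get

$$\sum_{B\subset\Omega}\bar\rho_B|w|_B^2\le(1+C/\ell)Y'+\ell^C\delta pN=Y'+o(T)N.$$

By (B3), the left side is at least the sum in (B2) minus $CT\zeta\epsilon^{1/4}N$. Since $\zeta\epsilon^{1/4}\to0$, this proves (B2).

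**3. Integration over spins.** After inserting (B2), the average in (10) factorizes over blocks. Unaligned configurations contribute at most 1 per block.

The spin distribution has density at most $2b/(1-e^{-2b})$ relative to the uniform measure $d^2w/[\pi(1+|w|^2)^2]$. So aligned configurations contribute at most

$$
\Big[\frac{2b\,e^{\beta p+\lambda}}{1-e^{-2b}}\Big]^{\ell^3}\int_{|w_i|\le w_0}\prod_{i\ne\text{corner}}\frac{d^2w_i}{\pi}\,\Big(e^{-\tau\beta n|w|_B^2}+e^{-\tau\zeta\ell^3}\Big).
$$

In the first term, add $\ell^{-10}\sum_i|w_i|^2$ to $|w|_B^2$. This changes the exponent by $o(\ell^3)$. Then extend the integral to all $w$.

The resulting quadratic form differs from $K+\ell^{-10}$ on a periodic block by rank $O(\ell^2)$. Both have spectrum in $[\ell^{-10},37]$. By interlacing, their log-determinants differ by $O(\ell^2\ln\ell)$. The first term thus integrates to at most $(\tau\beta n\bar K)^{-\ell^3}e^{o(\ell^3)}$.

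The second term obeys the same bound, since $\beta nw_0^2=O(\ell^9)$ and $\zeta/\ln\ell\to\infty$. Each block therefore contributes at most $1+\exp[\ell^3(\Theta+\lambda-\ln\tau+o(1))]$. This is (10). ∎

## APPENDIX C: PROOF OF LEMMA 3

In this Appendix $z_i=(1,w_i)/(1+|w_i|^2)^{1/2}$, with the pole along the field. Let $0\le\Gamma\le1$ be a real matrix on $\Lambda$, with density $\rho^\Gamma$. Use $F_{\mu'}\le\mathrm{Tr}(h-\mu')\Gamma$ and integrate over $V$:

$$
N\Pi(\mu')\ge-\mathrm{Tr}(K-\mu')\Gamma+U\|\rho^\Gamma\|^2+T\ln\mathsf E\exp\Big(-\beta\sum_{\text{bonds}}\Gamma_{ij}|z_i-z_j|^2\Big). \tag{C1}
$$

**1. The Fermi sea.** Take $\Gamma=1_\Lambda Q1_\Lambda$, with $Q$ acting on scalar functions. The first term in (C1) is $N[p+n(\mu'-\delta)]$. We have $\Gamma_{ij}\le n$, $|z_i-z_j|\le|w_i-w_j|$ and $S_i^z\ge1-2|w_i|^2$. Also $(1+|w|^2)^{-2}\ge e^{-2|w|^2}$. The spin average is thus at least

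$$\Big[\frac{2b}{1-e^{-2b}}\Big]^N\det(\beta nK_\Lambda+2+2b)^{-1}.$$

Since $\beta n\to\infty$, the log-determinant per site is $\ln(\beta n\bar K)+o(1)$. This proves (12).

**2. The spin cost of polarons.** Under the uniform measure, $\xi_i=(1-S_i^z)/2$ is uniform on $[0,1]$. The field favors small $\xi_i$, so $\mathsf E\,e^{-a\xi_i}\ge1/(1+a)$ for $a\ge0$. Moreover $|z_i-z_j|^2\le4(\xi_i+\xi_j)$ and $|\Gamma_{ij}|\le(\rho_i^\Gamma+\rho_j^\Gamma)/2$.

The function $\vartheta(\rho)=T\ln(1+\beta\rho)$ is subadditive and at most $\min(\rho,\sqrt{T\rho})$. Hence (C1) gives $N\Pi(\mu')\ge-I(\Gamma)$, where

$$I(\Gamma)=\mathrm{Tr}(K-\mu')\Gamma-U\|\rho^\Gamma\|^2+C\sum_i\vartheta(\rho_i^\Gamma).$$

**3. One cluster.** Choose $V$ with $\nu_d\ge1$ and $\mathcal E(V)\le(1+s)\delta\nu_d(V)$. Enlarging the box preserves this inequality.

Lemma 1 and (18) with $\kappa=0.4$ give $\nu(-e;K_\Lambda-V)\le|A|+Ce^{-1/2}D$. With (14), this shows that the levels in $(-s^2,0)$ have total modulus at most $CsD$.

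Let the box increase to $\mathbb Z^3$, and put $\gamma=1(K-V\le-s^2)$. Its rank $M$ is at least $\nu_d$. Since $u\|V\|^2\le\mathcal E$ and $\delta\le Cu$,

$$
\mathrm{Tr}K\gamma-U\|\rho\|^2\le(1+Cs)\delta M,\qquad\|V\|^2\le CM. \tag{C2}
$$

The eigenvalue equations and $|\gamma_{ij}|\le\sqrt{\rho_i\rho_j}$ give $(K+s^2)\sqrt\rho\le V\sqrt\rho$. Summing over sites yields

$$\sum_i\sqrt{\rho_i}\le CM/s^2.$$

The sum of all translates of $\gamma$ is the Fourier multiplier $\sum_a|\hat\psi_a(\vec k)|^2$. Here $\hat\psi_a=\widehat{V\psi_a}/(K-E_a)$, so Bessel's inequality bounds the multiplier by $\|V\|^2/s^4\le CM/s^4$.

The eigenfunctions decay exponentially. We may therefore compress $\gamma$ to a large finite box while keeping these bounds, with $(1-s)M\le\mathrm{Tr}\,\gamma\le M$.

**4. Many clusters.** Suppose $\mathrm{Tr}\,\Gamma\le nN/s$. Put $Z=1-(1-\Gamma)^{1/2}$, so that $0\le Z\le\Gamma$. Translate $\gamma$ to a uniformly random position inside $\Lambda$, and define

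$$\gamma'=(1-Z)\gamma(1-Z),\qquad\Gamma'=\Gamma+\gamma'\le1.$$

With $\rho$ also denoting multiplication by the density of $\gamma$, the Cauchy–Schwarz inequality gives

$$\|\rho^{\Gamma'}\|^2\ge\|\rho^\Gamma\|^2+\|\rho\|^2-2\,\mathrm{Tr}\,\rho^2Z-2\,\mathrm{Tr}\,\gamma Z.$$

From $\gamma'_{ii}\le2\rho_i+2(Z\gamma Z)_{ii}$ we also get

$$\sum_i\vartheta(\gamma'_{ii})\le2\sqrt T\sum_i\sqrt{\rho_i}+2\,\mathrm{Tr}\,\gamma Z.$$

The position averages of $\gamma$ and of $\rho^2$ have operator norm at most $CM/(s^4N)$. Hence the averages of $\mathrm{Tr}\,\gamma Z$, $\mathrm{Tr}\,\rho^2Z$ and $\mathrm{Tr}(K-\mu')(\gamma'-\gamma)$ are each at most $CMn/s^5$.

Both $n/s^5$ and $\sqrt T/s^2$ are $O(s\delta)$. By (C2), some position therefore satisfies

$$I(\Gamma')\le I(\Gamma)-M(\mu'-\delta-Cs\delta).$$

Each insertion raises the trace by at most $M$. Starting from $\Gamma=0$, we can make $\lfloor nN/(sM)\rfloor$ insertions. This proves (13). ∎
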